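\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf A short construction of weak quantum vertex algebras\\[4pt]
and their twisted modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Li, Tan and Wang
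that a graded $\cS$-local space of twisted fields on a vector space $W$
generates a weak quantum vertex algebra with $W$ as a faithful twisted
module. The proof rests on one substitution formula. For four fields
it gives the algebra, and for three fields it gives the $\cS$-Jacobi identity.
\end{abstract}

\section{Introduction}

A basic theorem of Li \cite{li-local} says that mutually local fields on a
vector space $W$ generate a vertex algebra with $W$ as a module. Li
extended it to twisted fields in \cite{li-twisted}. In \cite{li-qva1} he
extended it to fields satisfying $\cS$-locality, a braided form of locality
that goes back to Etingof and Kazhdan \cite{ek}. The algebras obtained in
this way are the weak quantum vertex algebras.

The main theorem of Li, Tan and Wang (\cite{ltw}, Theorem 3.13) contains both
extensions. Let $N$ be a positive integer, and let $\theta$ be the operator on
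$\E(W,N)=\Hom(W,W((x^{1/N})))$ induced by
$x^{1/N}\mapsto e^{-2\pi\sqrt{-1}/N}x^{1/N}$. The theorem says that an
$\cS$-local set $U\subset\E(W,N)$ with $\theta$-stable span generates a weak
quantum vertex algebra $\langle U\rangle$, that $\theta$ is an automorphism
of $\langle U\rangle$, and that $W$ is a faithful $\theta$-twisted module.

The proof in \cite{ltw} has four stages, each with its own computation.
Weak associativity is proved for closed compatible spaces (Lemmas 3.5, 3.6
and Theorem 3.7 there). Such spaces are produced by a residue calculation and
Zorn's lemma (Proposition 3.8, Theorems 3.9 and 3.10). The $\cS$-locality of
$U$ is carried from $W$ to $\langle U\rangle$ by skew symmetry and the
translation operator (Proposition 2.12). Finally, it is extended from $U$ to
all of $\langle U\rangle$, one argument at a time (Proposition 2.6).
Further lemmas are taken from \cite{li-g1} and \cite{li-qva1}.

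In this paper we replace these computations by one formula. We invert the
differences of the variables, and write $[P]$ for the resulting class of a
product $P$ of fields. Delta functions supported on the diagonals then
vanish, and $\cS$-locality becomes a linear relation that lets us reorder a
product at will. The substitution $x=y+z$ makes sense for the classes of
compatible products, and
\begin{equation}\label{eintro}
[\,\cdots a(x)b(y)\cdots]\big|_{x=y+z}
=\sum_{n\in\Z}[\,\cdots (a_nb)(y)\cdots]\,z^{-n-1}.
\end{equation}
Moving two fields past two others and using (\ref{eintro}) twice shows that
the products $a_nb$ again span an $\cS$-local space. Using (\ref{eintro})
twice on three fields, in the three possible ways, gives the three terms of
the $\cS$-Jacobi identity. We need no skew symmetry, no maximal subspaces and
no results on nonlocal vertex algebras or their modules. The only facts quoted
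are the elementary properties of the formal delta function.

Several ingredients are known. Compatibility comes from \cite{bor} and
\cite{li-g1}. That $\cS$-locality implies compatibility is Lemma 3.2 of
\cite{li-qva1}. Enlarging an $\cS$-local space by its products is also Li's
device: for $N=1$ the statement of Proposition \ref{pdong} is his
(\cite{li-qva1}; see \cite{li-qva2}, Lemma 2.7). The Taylor series of a
product of three fields is used in \cite{li-qva1}, \cite{ltw} and
\cite{li-phi}, and in Bakalov's treatment of local twisted fields
(\cite{bak}, Section 3). Formula (\ref{eintro}) is an operator-valued form of
the familiar operator product expansion inside a correlation function
(cf.\ \cite{fhl}, \cite{fb}), and Huang \cite{huang} constructs
grading-restricted vertex algebras from correlation functions. Its closest
relatives for fields on an arbitrary space are Proposition 3.8 of \cite{ltw},
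which asserts that the products on its right side are compatible, and
Rosellen's form of Dong's lemma for multiply local fields (\cite{ros},
Section 2.6.5). Our contribution is to state it as an identity between
classes, where it has a proof of a few lines, and to derive the whole theorem
from it.

Section 2 contains the definitions, Section 3 proves (\ref{eintro}), and
Section 4 proves the theorem.

\section{Weak quantum vertex algebras and twisted modules}

This section fixes notation and recalls the definitions used in \cite{ltw}.
We work over $\C$, write $\N=\{0,1,2,\dots\}$, and fix a vector space $W$ and
a positive integer $N$. Put $\omega_N=e^{2\pi\sqrt{-1}/N}$.

A series $f(x\pm y)$ is expanded in nonnegative powers of $y$, and
$\delta(x)=\sum_{n\in\Z}x^n$. We use the identities (see \cite{ll}, Section 2.3)
\begin{equation}\label{edelta}
\begin{split}
&z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)
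-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)\\
&\qquad=z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big)
=z_1^{-1}\delta\Big(\frac{z_2+z_0}{z_1}\Big),
\end{split}
\end{equation}
and the usual rule that $\delta(p/q)$ allows $p$ and $q$ to be substituted for
each other in an accompanying factor, when the products exist.

For a finite set $X$ of variables, let $\F(X)$ be the space of all formal
series in the $x^{\pm1/N}$, $x\in X$, with coefficients in $\End W$. Let
$\E(X)$ consist of those $F\in\F(X)$ such that, for each $w\in W$, the
exponents of every variable in $Fw$ are bounded below.

Let $x,y\in X$ be distinct and put $X'=X\setminus\{x\}$. Suppose that each
coefficient of $F\in\F(X)$ with respect to the variables other than $x,y$ lies
in $\E(\{x,y\})$. Then we can define
\begin{equation}\label{esub}
F|_{x=y+z}=\big(e^{z\partial_x}F\big)\big|_{x^{1/N}=y^{1/N}}\in\F(X')[[z]].
\end{equation}
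This is the substitution $x^{1/N}=(y+z)^{1/N}$. It maps $\E(X)$ into
$\E(X')[[z]]$. By the Leibniz rule,
\begin{equation}\label{emult}
(gF)|_{x=y+z}=g|_{x=y+z}\cdot F|_{x=y+z}
\end{equation}
for $g\in\C[X]$, and also for $g\in\C[[X]]$ if $F\in\E(X)$.

\begin{de}
A {\em weak quantum vertex algebra} consists of a vector space $V$, a vector
${\bf 1}\in V$ and a linear map $Y(\cdot,z):V\to\Hom(V,V((z)))$ with two
properties. First, $Y({\bf 1},z)a=a$ and $Y(a,z){\bf 1}\in a+zV[[z]]$ for
$a\in V$. Second, for $a,b\in V$ there are finitely many
$a^{(i)},b^{(i)}\in V$ and $f_i\in\C((t))$ for which the {\em $\cS$-Jacobi
identity} holds:
\begin{equation}\label{ejacobi}
\begin{split}
&z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)Y(a,z_1)Y(b,z_2)\\
&\qquad-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)
\sum_if_i(-z_0)Y(b^{(i)},z_2)Y(a^{(i)},z_1)\\
&=z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big)Y(Y(a,z_0)b,z_2).
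\end{split}
\end{equation}
An {\em automorphism of period $N$} is a linear map $\sigma:V\to V$ with
$\sigma^N=1$, $\sigma{\bf 1}={\bf 1}$ and
$\sigma(Y(a,z)b)=Y(\sigma a,z)\sigma b$ for $a,b\in V$.
\end{de}

\begin{de}\label{dmodule}
For such $V$ and $\sigma$, a {\em $\sigma$-twisted $V$-module} structure on
$W$ is a linear map $Y_W(\cdot,x):V\to\Hom(W,W((x^{1/N})))$ such that:
\begin{enumerate}
\item[(a)] $Y_W({\bf 1},x)=1_W$, and $Y_W(\sigma a,x)$ is obtained from
$Y_W(a,x)$ by $x^{1/N}\mapsto\omega_N^{-1}x^{1/N}$;
\item[(b)] for $a,b\in V$ there is $k\in\N$ such that
$F=(x_1-x_2)^kY_W(a,x_1)Y_W(b,x_2)$ lies in $\E(\{x_1,x_2\})$ and
$F|_{x_1=x_2+z}=z^kY_W(Y(a,z)b,x_2)$.
\end{enumerate}
The module is {\em faithful} if $Y_W$ is injective.
\end{de}

\section{A substitution formula for products of fields}

Here we define the classes $[P]$ and prove (\ref{eintro}). The elements of
\[
\E(W,N)=\Hom(W,W((x^{1/N})))=\bigoplus_{j=0}^{N-1}x^{-j/N}\Hom(W,W((x)))
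\]
are called {\em fields}. Let $\theta$ act on fields by
$x^{1/N}\mapsto\omega_N^{-1}x^{1/N}$. The summands above are its eigenspaces,
so a subspace is graded exactly when it is $\theta$-stable.

A {\em word} in $X$ is a product $a_1(x_1)\cdots a_r(x_r)$ of fields, where
$x_1,\dots,x_r$ is any ordering of $X$. It is a {\em $U$-word} if all its fields
belong to the set $U$. This word lies in
$\Hom(W,W((x_1^{1/N}))\cdots((x_r^{1/N})))$, a $\C[[X]]$-module containing
$\E(X)$. The module structures for different orderings agree on
intersections, since each is given by the ordinary product of series.

Let $\Delta=\Delta_X=\prod_{i<j}(x_i-x_j)$. The ordering affects only its
sign, which is immaterial.

\begin{de}
A word $P$ in $X$ is {\em compatible} if $\Delta^kP\in\E(X)$ for some
$k\in\N$. A set $U$ of fields is {\em compatible} if all $U$-words are.
If $a(x_1)b(x)$ is compatible, define fields $a_nb$ by
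\begin{equation}\label{eY}
Y_\E(a,z)b=\sum_{n\in\Z}(a_nb)z^{-n-1}
=z^{-k}\big((x_1-x)^ka(x_1)b(x)\big)\big|_{x_1=x+z},
\end{equation}
for any $k$ with $(x_1-x)^ka(x_1)b(x)\in\E(\{x_1,x\})$. By (\ref{emult}),
this element of $\E(W,N)((z))$ does not depend on $k$. A compatible subspace
is {\em closed} if it is stable under all the products $a_nb$.
\end{de}

Write $[F]$ for the image of $F\in\F(X)$ in the localized $\C[X]$-module
$\F(X)[\Delta^{-1}]$. Thus $[F]=[G]$ means that $\Delta^kF=\Delta^kG$ for some
$k$. Let $R_0(X)\subset\C[[X]]$ be the ring of power series in the differences
of the variables, and put
\[
R(X)=R_0(X)[\Delta^{-1}],\qquad
\M(X)=\E(X)[\Delta^{-1}]\subset\F(X)[\Delta^{-1}].
\]
For example, $R(\{x,y\})=\C((y-x))$ and $\M(\{x\})=\E(W,N)$. The space $\M(X)$
is an $R(X)$-module, and a word $P$ is compatible exactly when $[P]\in\M(X)$.
For such a word, $\Delta^k(gP)=g(\Delta^kP)$ gives
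\begin{equation}\label{elinear}
[gP]=g[P]\qquad\mbox{for }g\in R_0(X).
\end{equation}

The substitution $x=y+z$ takes each factor of $\Delta_X$, up to sign, to $z$,
to $y-u+z$ with $u\in X'\setminus\{y\}$, or to a factor of $\Delta_{X'}$. All
of these are units of $\C[X'][\Delta_{X'}^{-1}]((z))$. So the substitution
extends to a ring homomorphism and a linear map
\[
R(X)\to R(X')((z)),\qquad \M(X)\to\M(X')((z)),
\]
and (\ref{emult}) holds for $g\in R(X)$ and $F\in\M(X)$.

The following lemma is the basis of the construction.

\begin{lem}\label{lkey}
Let $P=A\,a(x)b(y)\,B$ be a word in $X$, where $A$ and $B$ are possibly empty
words. If $P$ and $a(x)b(y)$ are compatible, then so are all the words
$A\,(a_nb)(y)\,B$, and
\begin{equation}\label{ekey}
[P]\big|_{x=y+z}=\sum_{n\in\Z}[A\,(a_nb)(y)\,B]\,z^{-n-1}.
\end{equation}
\end{lem}

\begin{proof}
Choose $k$ with $\Delta^kP\in\E(X)$ and $(x-y)^ka(x)b(y)\in\E(\{x,y\})$.
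The substitution (\ref{esub}) commutes with composition on either side by
elements of $\End W$, such as the coefficients of $A$ and $B$. It therefore
applies to $(x-y)^kP$, and by (\ref{eY}) the result is
$z^k\sum_nA\,(a_nb)(y)\,B\,z^{-n-1}$. Using (\ref{emult}) for the polynomial
$\Delta^k/(x-y)^k$, we get
\[
(\Delta^kP)|_{x=y+z}=(\Delta|_{x=y+z})^k\sum_{n\in\Z}A\,(a_nb)(y)\,B\,z^{-n-1}.
\]
Pass to classes and divide by the unit $(\Delta|_{x=y+z})^k$. This gives
(\ref{ekey}). The coefficients of its left side lie in $\M(X')$, so the words
on its right side are compatible.
\end{proof}

\section{Construction of the algebra and its twisted module}

We now apply Lemma \ref{lkey} to $\cS$-local sets, first with four fields and
then with three.

\begin{de}
A set $U$ of fields is {\em $\cS$-local} if for $a,b\in U$ there are $k\in\N$
and finitely many $a^{(i)},b^{(i)}\in U$ and $f_i\in\C((t))$ with
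\begin{equation}\label{eslocal}
(x_1-x_2)^ka(x_1)b(x_2)
=\sum_i(x_1-x_2)^kf_i(x_2-x_1)\,b^{(i)}(x_2)a^{(i)}(x_1).
\end{equation}
\end{de}

We always take $k$ so large that each $(x_1-x_2)^kf_i(x_2-x_1)$ is a power
series in $x_2-x_1$. By bilinearity, a subspace $U$ is $\cS$-local as soon as
(\ref{eslocal}) holds for $a,b$ in a spanning set.

\begin{lem}\label{lorder}
An $\cS$-local set $U$ is compatible. Moreover, for any ordering
$y_1,\dots,y_r$ of $X$, the class of each $U$-word in $X$ is a finite
$R(X)$-linear combination of classes $[u_1(y_1)\cdots u_r(y_r)]$ with
$u_1,\dots,u_r\in U$.
\end{lem}

\begin{proof}
Let $P$ be a $U$-word in $X$. Using (\ref{eslocal}) inside a word exchanges two
adjacent variables. Hence, for some $k$, the series $\Delta^kP$ is a finite
$R_0(X)$-linear combination of $U$-words $u_1(y_1)\cdots u_r(y_r)$. When such a
combination is applied to any $w\in W$, the exponents of $y_r$ are bounded
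below. Every variable can be placed last, so $\Delta^kP\in\E(X)$ for large $k$.
Thus $U$ is compatible, and the second assertion follows from (\ref{elinear}).
\end{proof}

\begin{prop}\label{pdong}
If $U$ is $\cS$-local, then so is $U'=\Span\{a_nb\mid a,b\in U,\ n\in\Z\}$.
\end{prop}

\begin{proof}
Let $a,b,c,d\in U$ and $m,n\in\Z$. Lemma \ref{lorder} gives a finite sum
\[
[a(x_1)b(x_2)c(x_3)d(x_4)]
=\sum_ig_i\,[c^{(i)}(x_3)d^{(i)}(x_4)a^{(i)}(x_1)b^{(i)}(x_2)],
\]
with all fields in $U$ and $g_i\in R(\{x_1,\dots,x_4\})$. Substitute
$x_1=x_2+z$ and take the coefficient of $z^{-m-1}$. Then substitute
$x_3=x_4+z$ and take the coefficient of $z^{-n-1}$. Each coefficient of a
product of two Laurent series is a finite sum, so Lemma \ref{lkey} yields a
finite relation among classes of compatible words,
\[
[(a_mb)(x_2)\,(c_nd)(x_4)]=\sum_jf_j(x_4-x_2)\,[v^{(j)}(x_4)u^{(j)}(x_2)],
\]
with $u^{(j)},v^{(j)}\in U'$ and $f_j\in\C((t))$. By (\ref{elinear}),
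multiplying by a large power of $x_2-x_4$ turns this into the relation
(\ref{eslocal}) for $a_mb$ and $c_nd$.
\end{proof}

\begin{prop}\label{pjacobi}
Let $V$ be a closed $\cS$-local subspace of $\E(W,N)$. Each relation
(\ref{eslocal}) among elements of $V$ implies the $\cS$-Jacobi identity
(\ref{ejacobi}) for $Y_\E$ on $V$, with the same $a^{(i)},b^{(i)},f_i$.
\end{prop}

\begin{proof}
Let $c\in V$, $X=\{x_1,x_2,x\}$ and $\Delta=(x_1-x_2)(x_1-x)(x_2-x)$. By
(\ref{eslocal}) and (\ref{elinear}), we have in $\M(X)$
\[
T:=[a(x_1)b(x_2)c(x)]=\sum_if_i(x_2-x_1)\,[b^{(i)}(x_2)a^{(i)}(x_1)c(x)].
\]
We make two substitutions in succession, applying the second to each
coefficient of the result of the first. By Lemma \ref{lkey}, three such pairs
take $T$ to the following series:
\[
\begin{array}{ll}
x_2=x+z_2,\ \ x_1=x+z_1:& T_1=Y_\E(a,z_1)Y_\E(b,z_2)c,\\[4pt]
x_1=x+z_1,\ \ x_2=x+z_2:&
T_2=\sum_if_i(z_2-z_1)Y_\E(b^{(i)},z_2)Y_\E(a^{(i)},z_1)c,\\[4pt]
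x_1=x_2+z_0,\ \ x_2=x+z_2:& T_3=Y_\E(Y_\E(a,z_0)b,z_2)c.
\end{array}
\]
Write $\Delta^kT=[F]$ with $F\in\E(X)$, and put
\[
\Phi(z_1,z_2)=\big(e^{z_1\partial_{x_1}+z_2\partial_{x_2}}F\big)
\big|_{x_1^{1/N}=x_2^{1/N}=x^{1/N}}\in\E(W,N)[[z_1,z_2]].
\]
The first two pairs of substitutions take $F$ to $\Phi(z_1,z_2)$. By the chain
rule, the third takes it to $\Phi(z_2+z_0,z_2)$. Hence
\begin{align}
(z_1-z_2)^kz_1^kz_2^k\,T_j&=\Phi(z_1,z_2)\qquad(j=1,2),\label{e12}\\
z_0^k(z_2+z_0)^kz_2^k\,T_3&=\Phi(z_2+z_0,z_2).\label{e3}
\end{align}
Multiply (\ref{edelta}) by $(z_0z_1z_2)^{-k}\Phi(z_1,z_2)$. By (\ref{e12}),
(\ref{e3}) and the substitution rule for $\delta$, we obtain
\[
z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)T_1
-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)T_2
=z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big)T_3.
\]
The same rule replaces $f_i(z_2-z_1)$ by $f_i(-z_0)$ in the second term. This
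is (\ref{ejacobi}) applied to $c$.
\end{proof}

We can now prove the theorem of Li, Tan and Wang.

\begin{thm}\label{tmain}
Let $U\subset\E(W,N)$ be an $\cS$-local set whose span is graded. There is a
smallest closed compatible subspace $\langle U\rangle$ containing $U$ and
$1_W$, and it is graded. The triple $(\langle U\rangle,Y_\E,1_W)$ is a weak
quantum vertex algebra, $\theta$ is an automorphism of it of period $N$, and
$Y_W(a,x)=a(x)$ makes $W$ a faithful $\theta$-twisted
$\langle U\rangle$-module.
\end{thm}

\begin{proof}
Taking $k=0$ in (\ref{eY}) gives, for every field $a$,
\begin{equation}\label{evac}
Y_\E(1_W,z)a=a,\qquad Y_\E(a,z)1_W=e^{z\partial_x}a.
\end{equation}
The space $U_0=\Span(U\cup\{1_W\})$ is $\cS$-local, since $1_W$ commutes with
all fields. Define $U_{j+1}=U_j'$ for $j\in\N$. These spaces are $\cS$-local by
Proposition \ref{pdong}, and they increase because $a_{-1}1_W=a$. Their union
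is thus $\cS$-local, and so compatible by Lemma \ref{lorder}. By construction
it is closed and lies in every closed compatible subspace containing $U$ and
$1_W$. This union is $\langle U\rangle$. By (\ref{evac}) and Proposition
\ref{pjacobi}, it is a weak quantum vertex algebra.

Multiplying both $x_1^{1/N}$ and $x^{1/N}$ by $\omega_N^{-1}$ fixes $x_1-x$ and
preserves $\E(\{x_1,x\})$. It also commutes with $\partial_{x_1}$ and with
setting $x_1^{1/N}=x^{1/N}$. So (\ref{eY}) gives
$\theta(a_nb)=(\theta a)_n(\theta b)$ for $a,b\in\langle U\rangle$. As $U_0$ is
$\theta$-stable, so are all the $U_j$. Thus $\langle U\rangle$ is graded, and
since $\theta1_W=1_W$ and $\theta^N=1$, the map $\theta$ is an automorphism of
period $N$.

Finally, $Y_W$ is the inclusion of $\langle U\rangle$ in $\E(W,N)$, so it is
injective. In Definition \ref{dmodule}, condition (a) holds by the definition
of $\theta$, and condition (b) is (\ref{eY}).
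\end{proof}

\begin{rem}
The argument also proves Theorem 3.10 of \cite{ltw}, where $U$ is only assumed
compatible and (\ref{ejacobi}) is replaced by weak associativity. Indeed, if
$U_j$ is compatible, then applying Lemma \ref{lkey} $r$ times to the
$U_j$-words of length $2r$ shows that $U_j'$ is compatible. So
$\langle U\rangle$ is constructed as before. The formulas for $T_1$ and $T_3$
do not use $\cS$-locality. Setting $z_1=z_0+z_2$ in (\ref{e12}) for $j=1$ and
comparing with (\ref{e3}) gives
\[
(z_0+z_2)^kY_\E(a,z_0+z_2)Y_\E(b,z_2)c=(z_0+z_2)^kY_\E(Y_\E(a,z_0)b,z_2)c.
\]
Thus $\langle U\rangle$ is a nonlocal vertex algebra. In particular, the
algebra in Theorem \ref{tmain} is the nonlocal vertex algebra generated by $U$
in the sense of \cite{ltw}.
\end{rem}

\begin{thebibliography}{LTW}

\bibitem[Ba]{bak}
B. Bakalov, Twisted logarithmic modules of vertex algebras,
{\em Commun. Math. Phys.} {\bf 345} (2016), 355--383; arXiv:1504.06381.

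\bibitem[Bo]{bor}
R. E. Borcherds, Vertex algebras, in: {\em Topological Field Theory, Primitive
Forms and Related Topics}, Progr. Math. {\bf 160}, Birkh\"auser, 1998, 35--77.

\bibitem[EK]{ek}
P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, V,
{\em Selecta Math. (N.S.)} {\bf 6} (2000), 105--130.

\bibitem[FB]{fb}
E. Frenkel and D. Ben-Zvi, {\em Vertex Algebras and Algebraic Curves},
Math. Surveys Monogr. {\bf 88}, Amer. Math. Soc., 2001.

\bibitem[FHL]{fhl}
I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex
operator algebras and modules, {\em Mem. Amer. Math. Soc.} {\bf 104} (1993).

\bibitem[H]{huang}
Y.-Z. Huang, Two constructions of grading-restricted vertex (super)algebras,
arXiv:1507.06098.

\bibitem[LL]{ll}
J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and Their
Representations}, Progr. Math. {\bf 227}, Birkh\"auser, 2004.

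\bibitem[Li1]{li-local}
H. Li, Local systems of vertex operators, vertex superalgebras and modules,
{\em J. Pure Appl. Algebra} {\bf 109} (1996), 143--195; arXiv:hep-th/9406185.

\bibitem[Li2]{li-twisted}
H. Li, Local systems of twisted vertex operators, vertex operator
superalgebras and twisted modules, {\em Contemp. Math.} {\bf 193} (1996),
203--236; arXiv:q-alg/9504022.

\bibitem[Li3]{li-g1}
H. Li, Axiomatic $G_1$-vertex algebras,
{\em Commun. Contemp. Math.} {\bf 5} (2003), 281--327.

\bibitem[Li4]{li-qva1}
H. Li, Nonlocal vertex algebras generated by formal vertex operators,
{\em Selecta Math. (N.S.)} {\bf 11} (2005), 349--397; arXiv:math/0502244.

\bibitem[Li5]{li-qva2}
H. Li, Constructing quantum vertex algebras,
{\em Internat. J. Math.} {\bf 17} (2006), 441--476; arXiv:math/0505293.

\bibitem[Li6]{li-phi}
H. Li, Quantum vertex algebras and their $\phi$-coordinated quasi modules,
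arXiv:0906.2710.

\bibitem[LTW]{ltw}
H. Li, S. Tan and Q. Wang, Twisted modules for quantum vertex algebras,
arXiv:0812.3365. (Statement numbers refer to the arXiv version.)

\bibitem[R]{ros}
M. Rosellen, OPE-algebras, arXiv:math/0209025.

\end{thebibliography}

\end{document}
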